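# Dynamical topological transition of a quenched one-dimensional Fermi gas: a proof valid for all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider interaction quenches of a spin-orbit-coupled lattice Fermi gas in a Zeeman field. Simulations of its self-consistent mean-field dynamics have indicated a dynamical topological transition. We prove that this transition occurs for weak quenches near a continuous phase boundary, with estimates that hold for the nonlinear equations at all times. The time-averaged tunneling conductance approaches the quantized Majorana value on one side and a small background on the other, whichever phase the gas starts in. For a quench of size $\delta$, the change takes place within $O(\delta\ln^2L/L)$ of the equilibrium critical interaction, where $L=\ln(1/\delta)$. We show that such boundaries exist at weak coupling. Near a first-order boundary we prove the opposite behavior: the gas keeps its initial topology forever, even when quenched across the boundary.

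*Introduction.*— Spin-orbit coupling and a Zeeman field can turn a one-dimensional $s$-wave superfluid into a topological one with Majorana edge states [1,2]. Such a state produces a quantized tunneling conductance [3]. In an atomic gas the pairing field is generated by the atoms themselves, so after a quench the edge states live in a Hamiltonian that keeps changing in time.

Wang, Yi and Gao [4] simulated this situation on a lattice. They found a final interaction $U_d$, near the equilibrium boundary $U_c$, at which the late-time conductance falls from a finite but generally unquantized value to nearly zero. They concluded that the topology after the quench is set by the final Hamiltonian and not by the initial state.

Exact results are available for the two-dimensional $p+ip$ superfluid, which is integrable [5], and its tunneling spectra have been computed [6]. Conductance sum rules are known for prescribed periodic drives [7]. Spin-orbit coupling together with a Zeeman field breaks integrability, and studies of that case, including recent ones, rely on finite-time simulations [8–10]. To our knowledge, the existence of the transition in the long-time limit, its location and the quantization of the conductance have not been established there.

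In this work we settle these questions for weak quenches in the model of Ref. [4], without assuming that the pairing gap relaxes or becomes periodic. We use the known logarithmic divergence of the compressibility at the transition [11]. In equilibrium, a constraint on a quantity with divergent susceptibility renormalizes the critical behavior [12], as recently discussed for Majorana wires at fixed density [13]. Our main step is to show that number conservation has a similar effect out of equilibrium: it pins the running time average of the Majorana mass. We then show that this average determines the conductance. Complete proofs are in the Supplementary material.

*Model and equilibrium phase boundary.*— We set the hopping and $\hbar$ to one. In the Nambu basis $(c_{k\uparrow},c_{k\downarrow},c^\dagger_{-k\downarrow},-c^\dagger_{-k\uparrow})$, the one-body Hamiltonian of Ref. [4] is, up to a spin rotation,

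$$K_k=A_k\tau_z+h\sigma_z,\qquad A_k=-2\cos k+a_k\sigma_y,\qquad a_k=2\alpha\sin k,$$

with $\alpha,h>0$. A homogeneous mean-field state is a family of $4\times4$ density matrices $0\le R_k\le1$. We write $\int_k=\int dk/2\pi$ and $\langle O\rangle_R=\frac12\int_k\mathrm{tr}(O_kR_k)$. The density $n$, pair amplitude $p\in[0,1]$ and energy at attraction $U$ are

$$n=1+\langle\tau_z\rangle,\qquad pe^{2i\theta}=\langle\tau_x\rangle+i\langle\tau_y\rangle,\qquad \mathcal E_U=\langle K\rangle-\tfrac14Up^2 .$$

A ground state minimizes $\mathcal E_U$ at fixed $n$. Up to its phase, a paired ground state is the negative-energy projector of

$$H_k(x)=K_k-\mu\tau_z-\Delta\tau_x,\qquad x=(\Delta,\mu),\qquad \Delta=Up/2 .$$

With $\xi_k=-2\cos k-\mu$, one has $\det H_k=|d_k|^2$, where

$$d_k=\xi_k^2+\Delta^2-h^2-a_k^2+2ia_k\Delta .\tag{1}$$

The superfluid is topological if $d_0d_\pi<0$ and trivial if $d_0d_\pi>0$. Near a gap closing at $k=\pi$ with $\mu>0$, it is topological when the mass

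$$M=h-\sqrt{(2-\mu)^2+\Delta^2}$$

is positive. In the eigenbasis of $H_k$, the static susceptibilities are

$$\chi(O,O')=\mathrm{Re}\int_k\sum_{E_a>0>E_b}\frac{O_{ba}O'_{ab}}{E_a-E_b}.$$

Suppose that the ground state at $U_c$ is unique up to phase, with $\Delta_c>0$, $\mu_c>0$, $M=0$ and $\xi_c\equiv2-\mu_c\ne0$. The operator $O_c=\tau_x+(\Delta_c/\xi_c)\tau_z$ corresponds to moving along the curve $M=0$, and the quantities

$$\chi_c=\chi(O_c,O_c),\qquad n'=\chi(\tau_z,O_c)$$

are finite. We call $U_c$ a *regular continuous boundary* if $U_c\chi_c<2$ and $n'\neq0$. The first condition makes the energy minimum nondegenerate. The second says that the density varies along the curve $M=0$.

**Proposition.** *Let $0<h<2$ and $\alpha>0$. For every sufficiently small $\Delta_c>0$, the point $\mu_c=2-\sqrt{h^2-\Delta_c^2}$, with $U_c$ and $n$ given by the gap and number equations, is a regular continuous boundary.*

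*Quench dynamics.*— The gas starts in a ground state at $U_i$ and evolves with $U_f$. In the frame rotating with the phase $\theta(t)$, the equations of motion of Ref. [4] read

$$i\dot R_k=[H_k(x(t)),R_k],\qquad \Delta(t)=\tfrac12U_f\,p(t),\qquad \mu(t)=\dot\theta(t).\tag{2}$$

They conserve $n$ and $\mathcal E_{U_f}$. Let $x_f=(\Delta_f,\mu_f)$ and $M_f$ refer to a ground state at $U_f$ with the same density. For small $\delta$, define

$$L=\ln(1/\delta),\qquad \rho=\delta\,(\ln L/L)^2 .$$

**Theorem 1.** *Let $U_c$ be a regular continuous boundary. There are constants $C,\delta_0>0$ such that, whenever $|U_i-U_c|\le\delta$, $|U_f-U_c|\le\delta$ and $\delta<\delta_0$,*

$$\Big|M_f+\frac{8\pi\alpha\Delta_c^2\,n'}{\xi_cU_c(2-U_c\chi_c)}\,\frac{U_f-U_c}{L}\Big|\le C\rho,\tag{3}$$

*and, for all $0\le t_1<t_2$,*

$$\Big|\int_{t_1}^{t_2}[x(t)-x_f]\,dt\Big|\le C\Big[\frac{\ln L}{L}+\rho\,(t_2-t_1)\Big].\tag{4}$$

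The direct consequence of energy conservation is only $|x(t)-x_f|=O(\delta)$. This exceeds the gap, which is of order $\delta/L$, and so cannot decide the topology. Equation (4) is much sharper. Averaged over any window of length $L/\delta$ or more, however late, the deviation is $O(\rho)$, and $\rho\ll\delta/L$.

The reason is that a slow change of the mass displaces a density proportional to $L$ in the modes near $k=\pi$. The other modes must compensate for it, and the available energy limits how much they can compensate.

*Edge states and tunneling conductance.*— Following Ref. [4], we place the bulk field $\Delta(t)$ on a half-infinite chain and couple the end site to a normal lead. We take the wide-band limit of the lead, with level width $\Gamma=g_V^2/g_l$, where $g_V$ is the contact hopping and $g_l$ the lead hopping. The lead has chemical potential $\mu_R$ and temperature $T$, and is attached at an arbitrary time $t_0\ge0$. For the particle current $I(t)$, define

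$$\bar G=\frac{2\pi}{t_{\rm av}}\int_{t_0}^{t_0+t_{\rm av}}\frac{\partial I(t)}{\partial\mu_R}\,dt .$$

In these units the Majorana value is $2$.

**Theorem 2.** *In the setting of Theorem 1, let $\rho\le T\le|M_f|$ and $|\mu_R-\mu_f|\le T$. For all $t_0\ge0$ and all $t_{\rm av}\ge1/T$,*

$$|\bar G-G_f|\le C_\Gamma\Big(\sqrt{T/|M_f|}+\sqrt{\rho/T}\Big).\tag{5}$$

*Here $G_f=2$ if $M_f>0$, and $0\le G_f\le C\Gamma^2$ if $M_f<0$. The constants do not depend on the quench, on $T$ or on the times, and $C$ does not depend on $\Gamma$.*

The theorem covers the long-time limit $t_{\rm av}\to\infty$ as well as measurements of finite duration started arbitrarily late. For $T=\sqrt{\rho|M_f|}$ the error is $O((\rho/|M_f|)^{1/4})$. By Eq. (3), the conductance of a weak contact therefore switches between its two values inside the window

$$|U_d-U_c|=O\!\Big(|U_i-U_c|\,\frac{\ln^2L}{L}\Big),\qquad L=\ln\frac1{|U_i-U_c|}.\tag{6}$$

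This window is a vanishing fraction of the quench size, from whichever side the gas starts.

The resonance lies at $\mu_f$, in line with the role of the phase velocity as a chemical potential in Ref. [5]. For a quench across $U_c$, the shift from the initial chemical potential $\mu_i$ exceeds the gap by a factor of order $L$ or more. A probe held at $\mu_i$ thus misses the resonance. A shift of this kind may contribute to the unquantized values in Ref. [4].

First-order boundaries behave differently.

**Theorem 3.** *Suppose that at $U_c$ there are exactly two ground states up to phase, both gapped, one topological and one trivial, with $0<\Delta_-<\Delta_+$. Let $0<|U_i-U_c|\le\delta$ and $|U_f-U_c|\le\delta$. Put $x_*=x_\pm$ according to the sign of $U_i-U_c$. Then*

$$\sup_{t\ge0}|x(t)-x_*|\le\epsilon(\delta),\qquad \epsilon(\delta)\to0\ \text{ as }\ \delta\to0 .$$

*For $T\le1$, $|\mu_R-\mu_*|\le T$, $t_0\geq 0$ and $t_{\rm av}\ge1/T$,*

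$$|\bar G-G_*|\le C_\Gamma\big(\sqrt T+\epsilon(\delta)/T\big),$$

*where $G_*=2$ if the initial state is topological and $0\le G_*\le C\Gamma^2$ otherwise.*

Two quenches with the same $U_f$ and $n$ can therefore have different topology for all time. The independence of the initial state proposed in Ref. [4] fails when $U_i$ is close enough to a first-order boundary, which is the type of boundary reported there.

*Conclusions.*— For weak quenches, the order of the equilibrium transition decides whether the edge response remembers the initial phase. At a regular continuous boundary it does not: there is a dynamical topological transition, located by Eq. (6), with asymptotically quantized conductance. At a first-order boundary the memory is permanent.

These results concern homogeneous mean-field theory, as in Ref. [4], and do not address collisions, phase separation or other inhomogeneous instabilities. They are asymptotic in the quench size, with logarithmically slow convergence in Theorems 1 and 2. The finite quenches simulated in Ref. [4] and the interior of the window (6) remain outside the proofs.

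## Supplementary material

We write $X\lesssim Y$ for $X\le CY$ with $C$ independent of $\delta$ and of time. Equation (2), written in the laboratory frame, is a polynomial differential equation on bounded matrix functions of $k$. It preserves $0\le R_k\le1$ and so has a global smooth solution.

### A. Energy bounds

Let $H=H_k(x_c)$, $k=\pi+q$, $\lambda=\xi_c/h$ and $s=\Delta_c/h$. Define

$$\tau_\perp=\lambda\tau_z-s\tau_x,\qquad \tau_\parallel=s\tau_z+\lambda\tau_x=\lambda O_c .$$

Then $H=h(\sigma_z+\tau_\perp)-2\alpha q\,\sigma_y\tau_z+O(q^2)$. By Eq. (1) and $d_0-d_\pi=8\mu_c>0$, the gap closes only at $q=0$, where the spectrum is $\{0,0,\pm2h\}$.

The matrix $\tau_\perp$ preserves the kernel at $q=0$, while $\tau_\parallel$ maps it onto its complement. On the kernel, the term linear in $q$ reduces to $-vq\,\sigma_y\tau_\parallel$, with $v=2\alpha\Delta_c/h$, and this anticommutes with $\tau_\perp$. For $|q|$ below some fixed $q_0$ there are thus two low and two high bands, with these properties:

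1. The low energies are $\pm v|q|+O(q^2)$.
2. The low–low elements of $\tau_\parallel$ are $O(q)$. Its low–high elements have modulus $2^{-1/2}+O(q)$.
3. The element of $\tau_\perp$ between the two low bands has modulus $1+O(q)$. Its diagonal low elements and its low–high elements are $O(q)$.

Let $\Pi$ project on the low bands, with $\Pi=0$ for $|q|\ge q_0$. Let $P$ project on the negative energies of $H$. For a state $R$ of density $n$, rotated so that $\theta=0$, put

$$D=R-P,\qquad D'=(1-\Pi)D,\qquad Q=\langle H\rangle_D,\qquad u=p-p_c .$$

Since $\langle\tau_z\rangle_D=0$,

$$\langle\tau_\parallel\rangle_D=\lambda u,\qquad\langle\tau_\perp\rangle_D=-su .\tag{S1}$$

The positive- and negative-energy blocks of $D$ obey $D_{++}\ge0\ge D_{--}$. Moreover $R^2\le R$ gives the standard inequality $D^2\le D_{++}-D_{--}$ [14]. Hence

$$Q=\tfrac12\int_k\sum_a|E_a||D_{aa}|\ \ge\ \tfrac12\int_k\sum_{a,b}|E_a||D_{ab}|^2\ \gtrsim\int_k\big(|q|\|D\|^2+\|D'\|^2\big).\tag{S2}$$

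Split an operator as $O=O^{\rm d}+O^{\rm od}$, where $O^{\rm od}$ connects energies of opposite sign. For $Q\le1$ we claim that

$$|\langle O^{\rm d}\rangle_D|\lesssim Q^{3/4},\qquad O=\tau_\parallel,\tau_\perp .\tag{S3}$$

The diagonal elements and the region $|q|\ge q_0$ contribute $O(Q)$, by properties 1–3. For a high band $a$ and a low band $b$ of the same sign, $|D_{ab}|^2\le|D_{aa}||D_{bb}|$. We have $\int|D_{aa}|\lesssim Q$, and splitting the integral at $|q|=\sqrt Q$ gives $\int|D_{bb}|\lesssim\sqrt Q$. The Cauchy–Schwarz inequality then gives (S3).

The same inequality and (S2) give $|\langle O_c^{\rm od}\rangle_D|\le\sqrt{2\chi_cQ}$. Therefore $|u|\le\sqrt{2\chi_cQ}+CQ^{3/4}$. We combine this with the exact identity

$$\mathcal E_U[R]-\mathcal E_U[P]=Q-\tfrac12(U-U_c)p_cu-\tfrac14Uu^2 .\tag{S4}$$

Because $U_c\chi_c<2$, there are $c,Q_0>0$ such that the right side lies between $cQ-C\delta\sqrt Q$ and $Q+C\delta\sqrt Q$ whenever $Q\le Q_0$ and $|U-U_c|\le\delta<\delta_0$.

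The states form a weak-$*$ compact set on which $n$, $p$ and $\mathcal E_U$ are continuous. Uniqueness at $U_c$ therefore implies that $u\to0$ for the initial ground state as $\delta\to0$. Then $Q\to0$ by (S4). For this state the left side of (S4) at $U=U_i$ is nonpositive, so $Q\lesssim\delta^2$. Conservation of $\mathcal E_{U_f}$ and continuity in time now give

$$Q(t)\lesssim\delta^2,\qquad|u(t)|\lesssim\delta\qquad\text{for all }t.\tag{S5}$$

In particular $p(t)$ never vanishes, and $\Delta(t)-\Delta_c=O(\delta)$.

In the rotating frame $\langle\tau_y\rangle=0$ at all times. Differentiating this with Eq. (2) gives

$$\mu p=\langle A_k\tau_x\rangle+\Delta\,(n-1).\tag{S6}$$

Since $A_k=2+O(q)$, we have $\langle A_k\tau_x\rangle_D=2u+O(\int_k|q|\|D\|)=O(\delta)$. Hence $\mu(t)-\mu_c=O(\delta)$.

Finally, (S2), (S5) and $\|D\|\le1$ give $\int_k\|D\|\lesssim\delta\sqrt L$ and $\int_{|q|>w}\|D'\|/|q|\lesssim\delta/\sqrt w$. They also give

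$$\int_{|q|<w}\|D\|\lesssim e_w,\qquad\int_{|q|>w}\frac{\|D\|}{|q|}\lesssim I_w,\qquad (e_w,I_w)=\begin{cases}(\delta/L,\ \ln L),&w=\delta/L,\\(\delta\ln L,\ 1/L),&w=\delta L.\end{cases}\tag{S7}$$

For the integrals of $\|D\|$, use $\|D\|\le1$ on $|q|<\delta$ and Cauchy–Schwarz on $|q|>\delta$.

### B. Differential equations for the mass

Write

$$V=H(x(t))-H=-m(t)\,\tau_\perp-\eta(t)\,\tau_\parallel .$$

Then $\Delta-\Delta_c=\lambda\eta-sm$ and $\mu-\mu_c=s\eta+\lambda m$. Both $m$ and $\eta$ are $O(\delta)$, and $M=m+O(\delta^2)$. The relation $\Delta=U_fp/2$ becomes

$$u=\frac2{U_c}(\lambda\eta-sm)-\frac{2\Delta_c}{U_c^2}(U_f-U_c)+O(\delta^2).\tag{S8}$$

For an operator $O$, set $J_{ab}=-iO_{ab}/(E_a-E_b)$ when the energies have opposite signs, and $J_{ab}=0$ otherwise. Then $i[H,J]=O^{\rm od}$. At each $k\ne\pi$, Eq. (2) gives the exact identity

$$\mathrm{tr}(O^{\rm od}D)=\frac d{dt}\mathrm{tr}(JD)+m\,\mathrm{tr}(i[\tau_\perp,J]R)+\eta\,\mathrm{tr}(i[\tau_\parallel,J]R).\tag{S9}$$

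Also, $\frac12\mathrm{tr}(i[O',J]P)$ is the integrand of $\chi(O,O')$.

For $O=\tau_\parallel$, the matrix $J$ is bounded, by property 2. Integrating (S9) and using (S1) and (S3), we obtain

$$\lambda u=\lambda^2\chi_c\,\eta+\chi(\tau_\parallel,\tau_\perp)\,m+\dot B+O(\delta^{3/2}),\qquad|B|\lesssim\delta\sqrt L .\tag{S10}$$

For $O=\tau_\perp$, the matrix $J$ is bounded except for its low–low block, which is $O(1/|q|)$. Properties 1 and 3 give

$$i[\tau_\perp,J]=-\Pi H^{-1}+O(1).$$

The commutator $i[\tau_\parallel,J]$ is bounded except for its low–high blocks. These are $O(1/|q|)$ and pair only with $D'$. We integrate (S9) over $|q|>w$, for either value of $w$ in (S7), and bound the remaining modes by $e_w$. The result is

$$-su=\chi(\tau_\parallel,\tau_\perp)\,\eta+Y_w(t)\,m+\dot B_w+O(e_w),\qquad|B_w|\lesssim I_w .\tag{S11}$$

All other errors are $O(\delta^{3/2}\sqrt L)$ and have been absorbed in $O(e_w)$. The coefficient of the mass is

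$$Y_w(t)=\big[\chi(\tau_\perp,\tau_\perp)-\langle\Pi H^{-1}\rangle_D\big]_{|q|>w}.$$

The first term has integrand $1/(2v|q|)+O(1)$, and the second is $O(I_w)$. Because $\Pi H^{-1}$ commutes with both $H$ and $P$, only $[V,D]$ contributes to $\dot Y_w$. Thus

$$Y_w=\frac L{2\pi v}+O(\ln L),\qquad|\dot Y_w|\lesssim\delta I_w .\tag{S12}$$

Eliminating $u$ between (S8) and (S10) gives, with a constant $c_1$,

$$\eta=\eta_0+c_1m+\dot B'+O(\delta^{3/2}),\qquad\eta_0=\frac{2\Delta_c(U_f-U_c)}{\lambda U_c(2-U_c\chi_c)},\tag{S13}$$

where $|B'|\lesssim\delta\sqrt L$. Since $\tau_z=\lambda\tau_\perp+s\tau_\parallel$, we have $n'=\chi(\tau_\parallel,\tau_\perp)+s\lambda\chi_c$. Substituting (S10) and (S13) into (S11) yields

$$Ym=-n'\eta_0+\dot{\tilde B}+O(e_w),$$

where $Y$ differs from $Y_w$ by a fixed constant and $|\tilde B|\lesssim I_w$. We divide by $Y$ and use $\dot{\tilde B}/Y=\frac{d}{dt}(\tilde B/Y)+\tilde B\dot Y/Y^2$. With $m_0=-2\pi vn'\eta_0/L$, this gives

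$$m=m_0+\frac d{dt}\frac{\tilde B}{Y}+O\Big(\frac{\delta\ln L+\delta I_w^2}{L^2}+\frac{e_w}L\Big).\tag{S14}$$

For $w=\delta/L$, the error is $O(\rho)$ and $\tilde B/Y=O(\ln L/L)$. A ground state at $U_f$ is itself a stationary solution covered by these estimates. Averaging (S14) over time for that solution gives $m_f=m_0+O(\rho)$, which is Eq. (3). Averaging (S13) gives $\eta_f=\eta_0+c_1m_f+O(\delta^{3/2})$. Integrating (S13) and (S14) for the quenched solution now gives Eq. (4). This proves Theorem 1. ∎

The same formulas give $\mu_f-\mu_c=s\eta_0+O(\delta/L)$, and likewise at $U_i$. This is the shift of the resonance described in the main text.

The conductance calculation needs two further facts. First, let $b_1$ be $\tilde B/Y$ for $w=\delta L$, and let $b_1+b_2$ be $\tilde B/Y$ for $w=\delta/L$. Comparing the two versions of (S14), we find

$$m-m_f=\dot b_1+\dot b_2+O(\rho),\qquad|b_1|\lesssim L^{-2},\quad|\dot b_1|\lesssim\delta,\quad|b_2|\lesssim\frac{\ln L}L,\quad|\dot b_2|\lesssim\frac{\delta\ln L}L .\tag{S15}$$

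Second, $\eta(t)$ cannot drive the high bands resonantly. Let $a$ be the positive high band and $b$ the negative low band. Then

$$i\dot D_{ab}=(E_a-E_b)D_{ab}+V_{ab}+[V,D]_{ab}.$$

Put $f=-w^{-1}\int_w^{2w}dq\,D_{ab}/(\tau_\parallel)_{ab}$, now with $w=\delta^{2/3}$. By (S2), the averages of $|D_{ab}|$ and $\|D\|$ over this interval are $O(\delta/\sqrt w)$ and $O(\delta/w)$. Properties 2 and 3 then give

$$i\dot f=2hf+\eta+O(\delta\sqrt w+\delta w+\delta^2/w).$$

The functions $f_+=f+\eta_f/2h$ and $f_-=-f_+^*$ therefore satisfy

$$i\dot f_\pm\mp2hf_\pm=\eta-\eta_f+O(\delta^{4/3}),\qquad|f_\pm|\lesssim\delta^{2/3}.\tag{S16}$$

### C. Static scattering problem

Let $\mathsf H(x)$ be the Hamiltonian on sites $j\ge0$, for a gapped $x$ with $\Delta>0$. Let $P_0$ project on site $0$. For an incoming spinor $\phi$, the zero-energy scattering state $\psi^*$ and reflection matrix $r$ are defined by

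$$(\mathsf H-i\Gamma P_0)\psi^*=-\sqrt{2\Gamma}\,\phi\,\delta_{j0},\qquad r\phi=\phi-i\sqrt{2\Gamma}\,\psi_0^* .\tag{S17}$$

The operator on the left is Fredholm of index zero. A null vector must vanish at $j=0$, and hence everywhere, because the hopping matrix is invertible. So $\psi^*$ exists and is unique. Flux conservation makes $r$ unitary. The static conductance is

$$G(x)=2-\tfrac12\mathrm{tr}(\tau_zr^\dagger\tau_zr)=2\,\mathrm{tr}(r_{he}^\dagger r_{he}),$$

where $r_{he}$ is the Andreev block.

The matrix $\mathcal C=\sigma_y\tau_y$ anticommutes with $\mathsf H$. In the sector $\mathcal C=c=\pm1$, the bulk equation $\tau_z\mathsf H\psi=0$ reads

$$W_+\psi_{j+1}+W_0\psi_j+W_-\psi_{j-1}=0,\qquad W_\pm=-1\mp i\alpha\Sigma_2,\quad W_0=-\mu-ic\Delta\Sigma_2+h\Sigma_3 .\tag{S18}$$

Here $\Sigma_2=\sigma_y$ and $\Sigma_3=\sigma_z\tau_z$ act as Pauli matrices. The determinant of the symbol is $d_k$ or $d_k^*$. It is real only at $k=0,\pi$, so its winding number is $\pm1$ in the topological phase and $0$ in the trivial phase.

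*Topological phase.* The value $G=2$ for a two-channel contact is known [15], and we include a short proof. The index of a block Toeplitz operator with continuous invertible symbol is minus the winding number of its determinant [16]. Hence $\dim\ker\mathsf H$ is odd. By (S17), this dimension is the multiplicity of the eigenvalue $-1$ of $r$.

Both $r$ and $i\tau_z$ commute with particle-hole conjugation, which is $\mathcal C$ times complex conjugation. In a Majorana basis they are real orthogonal, and so $\det r=-1$. The antisymmetric orthogonal $4\times4$ matrices $i\tau_z$ and $r^Ti\tau_zr$ then have opposite Pfaffians. One is self-dual and the other anti-self-dual, so the trace of their product vanishes. Thus $G=2$.

*Trivial phase.* By the argument principle, each sector has a two-dimensional shift-invariant space of decaying solutions. We claim that in any two-dimensional shift-invariant space of solutions of (S18), $\psi_{-1}=0$ forces $\psi=0$.

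The Cayley–Hamilton theorem gives scalars $\nu_1,\nu_2$ with $\psi_{j+1}=\nu_1\psi_j+\nu_2\psi_{j-1}$. If $\psi_{-1}=0$, Eq. (S18) at $j=0,1$ becomes

$$(\nu_1W_++W_0)\psi_0=0,\qquad(\nu_2W_++W_-)\psi_0=0 .$$

For $\alpha\ne0$, the second equation makes a nonzero $\psi_0$ an eigenvector of $\Sigma_2$. For $h\ne0$, the first then makes it an eigenvector of $\Sigma_3$. This is impossible, which proves the claim.

The map $\psi_{-1}\mapsto\psi_0$ is therefore well defined on decaying solutions. Up to a fixed hopping matrix, it is the surface Green function $\mathsf g=(\mathsf H^{-1})_{00}$. Since $r=(1+i\Gamma\mathsf g)(1-i\Gamma\mathsf g)^{-1}$, we obtain $G\le16\Gamma^2\|\mathsf g\|^2$.

*Near the critical point.* At $x_c$, the transfer matrix of each sector has the simple eigenvalue $-1$ and no other eigenvalue on the unit circle. As $x\to x_c$ from the trivial side, the decaying spaces thus converge to two-dimensional invariant spaces. The claim applies to these limits too. Hence $\mathsf g$ stays bounded, and $G\le C\Gamma^2$ uniformly.

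On either side, expanding Eq. (1) shows that the two eigenvalues near $-1$ are $-e^{\pm\kappa}$, with $\kappa=(1+o(1))|M_f|/v$ at $x=x_f$. For fixed $\Gamma$ and $|\phi|=1$, unitarity bounds $\psi_0^*$, and (S17) then bounds $\psi^*_1$. Decomposing these data with the spectral projectors of the two transfer matrices gives

$$\psi_j^*=(-1)^je^{-\kappa j}\gamma+\psi_j^{\rm b},\qquad|\gamma|+\|\psi^{\rm b}\|\lesssim1 .\tag{S19}$$

From here on, we rotate $\tau_\perp$ and $\tau_\parallel$ through an angle $O(\delta)$ so that $H_\pi(x_f)=H_0-M_f\tau_\perp$, with $H_0=h(\sigma_z+\tau_\perp)$. The slow eigenvector lies within $O(\kappa)$ of $\ker H_0$. Absorbing the difference in $\psi^{\rm b}$, we may take $\gamma\in\ker H_0$.

### D. Conductance after the quench

In the wide-band limit, the Heisenberg equations have the input–output form [17]

$$i\dot\psi=[\mathsf H(x(t))-i\Gamma P_0]\psi+\sqrt{2\Gamma}\,\phi^{\rm in}\delta_{j0},\qquad\phi^{\rm out}=\phi^{\rm in}-i\sqrt{2\Gamma}\,\psi_0 .\tag{S20}$$

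Only the incoming correlations depend on $\mu_R$. The $\mu_R$-derivative of the Fermi function equals $|\hat\varphi(E-\mu_R)|^2$, where $\hat\varphi$ is the unitary Fourier transform of the normalized packet

$$\varphi(t)=\sqrt{\pi T/2}\ \mathrm{sech}(\pi Tt).$$

The derivative of the incoming correlation function is thus a uniform mixture of such packets over their arrival times $t_a$. The hole components contribute equally and cancel the Nambu factor $\frac12$. Therefore

$$2\pi\frac{\partial I(t)}{\partial\mu_R}=\sum_\sigma\int dt_a\,\big[\phi^{{\rm in}\dagger}\tau_z\phi^{\rm in}-\phi^{{\rm out}\dagger}\tau_z\phi^{\rm out}\big](t).\tag{S21}$$

Here (S20) is solved with $\psi(t_0)=0$ and $\phi^{\rm in}=e^{i\theta(t)-i\mu_Rt}\varphi(t-t_a)\phi_\sigma$, where $\phi_\sigma$ is a unit particle spinor.

**Lemma.** *Let $\psi^*$ solve (S17) at a gapped point $x_*$ with $\phi=\phi_\sigma$. For each $\sigma$, let $\Phi(t)$ satisfy $\Phi_0(t)=\psi^*_0$, and put*

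$$\mathcal R=i\dot\Phi-[\mathsf H(x(t))-i\Gamma P_0]\Phi-\sqrt{2\Gamma}\,\phi_\sigma\delta_{j0}.$$

*Suppose that $|\int_{t_1}^{t_2}(\mu-\mu_*)dt|\le\beta_0+\beta_1|t_2-t_1|$, $|\mu_R-\mu_*|\le T$ and $t_{\rm av}\ge1/T$. Then*

$$|\bar G-G(x_*)|\lesssim\sqrt T\,\sup_t\|\Phi\|+\frac{\sup_t\|\mathcal R\|}{\sqrt T}+\beta_0+\frac{\beta_1}T .\tag{S22}$$

*Proof.* Solutions of (S20) obey $\frac d{dt}\|\psi\|^2=|\phi^{\rm in}|^2-|\phi^{\rm out}|^2$. By linearity and Duhamel's formula, the $L^2$ error in the output of an approximate solution is at most the sum of three terms: its initial error, the $L^2$ error of its input, and the time integral of the norm of its residual.

Extend $\theta$ to $t<0$ with slope $\mu_*$. Take the approximate solution $\tilde\varphi\,\Phi$, where

$$\tilde\varphi(t)=e^{i\theta(t_a)+i\mu_*(t-t_a)-i\mu_Rt}\varphi(t-t_a).$$

Its input is $\tilde\varphi\,\phi_\sigma$, its output is $\tilde\varphi\,r\phi_\sigma$, and its residual is $i\dot{\tilde\varphi}\Phi+\tilde\varphi\mathcal R$. The input error is $O(\beta_0+\beta_1/T)$. Also $\sup|\tilde\varphi|+\int|\dot{\tilde\varphi}|\lesssim\sqrt T$ and $\int|\tilde\varphi|\lesssim1/\sqrt T$. The output error is thus bounded by a constant times the right side of (S22), which we call $\varepsilon$.

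Let $N(t_a)$ be the $L^2$ norm of the packet on the measuring interval. The exact and approximate outputs both have norm at most $N$ there. Each packet's contribution to the time integral of (S21) therefore differs from its static value by $O(\varepsilon N)$. Since $\int N^2dt_a=t_{\rm av}$ and $\int N\,dt_a\lesssim t_{\rm av}+1/T$, the lemma follows. ∎

*Proof of Theorem 2.* Take $x_*=x_f$. By (S15),

$$V_f\equiv H(x(t))-H(x_f)=V_1+V_2+O(\rho),\qquad V_1=-\dot b_1\tau_\perp-(\eta-\eta_f)\tau_\parallel,\quad V_2=-\dot b_2\tau_\perp .$$

The rotation of $\tau_\perp$ and $\tau_\parallel$ contributes only $O(\delta^2)$ here. Let $\Pi_\pm$ project on the eigenvalues $\pm2h$ of $H_0$, and set

$$F=ib_1\tau_\perp-(f_+\Pi_++f_-\Pi_-)\tau_\parallel .$$

Then $\|F\|\lesssim L^{-2}$. By (S16), for $z\in\ker H_0$,

$$(i\dot F-H_0F)z=V_1z+O(\delta^{4/3}|z|).$$

We cancel $V_1$ and $V_2$ away from the edge while leaving the contact site unchanged. Introduce cutoffs $\omega_i(j)=\min(1,j/\ell_i)$, with $\ell_1=1/(\delta L^2)$ and $\ell_2=1/\delta$. Define

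$$z_j=e^{-\kappa j}(1+i\omega_2b_2\tau_\perp)\gamma,\qquad\zeta_j=(1+\omega_1F)z_j-e^{-\kappa j}\gamma,\qquad\Phi_j=\psi^*_j+(-1)^j\zeta_j .$$

Then $z_j\in\ker H_0$, $\zeta_0=0$, $|\zeta_j|\lesssim e^{-\kappa j}\ln L/L$ and $\|\Phi\|\lesssim\kappa^{-1/2}$. Let $\nabla\zeta$ denote nearest-neighbor differences, with $\zeta_{-1}=0$. From (S17) and (S19),

$$(-1)^j\mathcal R_j=(i\partial_t-H_0)\zeta_j-V_f(1+\omega_1F)z_j+O\big(|M_f||\zeta_j|+|\nabla\zeta_j|+\delta|\psi_j^{\rm b}|\big).$$

We have $i\dot z_j=\omega_2e^{-\kappa j}V_2\gamma$, $\delta\|F\|\lesssim\rho$ and $|b_2\dot b_2|\lesssim\rho$. The first two terms therefore sum to

$$-(1-\omega_1)V_1z_j-(1-\omega_2)e^{-\kappa j}V_2\gamma+O(\rho e^{-\kappa j}).$$

The gradients of the cutoffs contribute $O(L^{-2}/\ell_1)=O(\delta)$ for $j\le\ell_1+1$, and $O(\delta\ln L/L)$ for $j\le\ell_2+1$. The gradient of the exponential and the term $|M_f||\zeta_j|$ contribute $O(\rho e^{-\kappa j})$, because $\kappa\lesssim\delta/L$. Summing squares over $j$ gives

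$$\|\mathcal R\|\lesssim\frac\rho{\sqrt\kappa}+\delta\sqrt{\ell_1}+\frac{\delta\ln L}L\sqrt{\ell_2}+\delta\lesssim\sqrt\rho ,$$

where we used $\kappa\gtrsim|M_f|\ge\rho$.

Theorem 1 allows $\beta_0\lesssim\ln L/L$ and $\beta_1\lesssim\rho$. Since $\rho\le T\lesssim\delta/L$, both $\beta_0$ and $\beta_1/T$ are $O(\sqrt{\rho/T})$. The lemma gives Eq. (5), with $G_f=G(x_f)$ as evaluated in Sec. C. ∎

*Proof of Theorem 3.* Since $p\le1$, energy conservation keeps $\mathcal E_{U_c}[R(t)]$ within $O(\delta)$ of its minimum. By compactness, $p(t)$ stays within $o(1)$ of the set $\{p_-,p_+\}$, uniformly in time. By continuity, it stays near the same element.

Comparing the initial state with the two minimizers at both $U_i$ and $U_c$ gives $(U_i-U_c)(p(0)^2-p_\pm^2)\ge0$. This identifies the element as $p_*$.

Now apply (S4) with $x_*$ as the reference point. It gives $Q(t)=o(1)$ uniformly in time. Since $H(x_*)$ is gapped, $\int_k\|D\|^2=o(1)$ as well. Equation (S6) then gives $x(t)=x_*+o(1)$.

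Finally, use the lemma with $\Phi=\psi^*$. In this case $\|\Phi\|\lesssim1$, $\beta_0=0$, and both $\|\mathcal R\|$ and $\beta_1$ are $O(\epsilon(\delta))$. Section C supplies $G_*=G(x_*)$. ∎

### E. Continuous boundaries at weak coupling

We prove the Proposition by working in a small neighborhood of $(\Delta,\mu)=(0,2-h)$, with $\Delta>0$. Put $y=\Delta^2$, $X=\mathrm{Re}\,d_k$ and $a=a_k$. From $\mathrm{tr}H_k^2$ and $\det H_k$, the sum of the two positive energies is

$$S=\sqrt{2(\xi_k^2+a^2+h^2+y+|d|)},\qquad|d|^2=X^2+4a^2y .$$

The function $\Omega=-\frac12\int_kS$ gives $p=-\partial_\Delta\Omega$ and $n-1=-\partial_\mu\Omega$.

The quantity $X$ is a quadratic polynomial in $\cos k$. At $(0,2-h)$ it is positive at $k=0$ and equals $-(2h+4\alpha^2)q^2+O(q^4)$ near $k=\pi$. It thus has simple zeros $\pm k_F$ away from $0$ and $\pi$, and these persist in the neighborhood. Their vicinity gives

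$$\int_k\frac{a^4}{|d|^3}\gtrsim\Delta^{-2},\qquad\frac p\Delta=\int_k\frac1S\Big(1+\frac{X+2a^2}{|d|}\Big)\gtrsim\ln\frac1\Delta .\tag{S23}$$

In particular, $U_c=2\Delta_c/p_c\to0$ as $\Delta_c\to0$.

*Stability.* Let $O=\tau_x+(\Delta/\xi_\pi)\tau_z$ and $\mathcal D=\partial_y+(2\xi_\pi)^{-1}\partial_\mu$, with the coefficient held fixed under differentiation. Second-order perturbation theory at each $k$ gives

$$\chi(O,O)-p/\Delta=2\Delta^2\int_k\mathcal D^2S .$$

We have $\mathcal DX=2(1+\cos k)/\xi_\pi$ and

$$\mathcal D^2|d|=\frac{X\mathcal D^2X}{|d|}+\frac{4a^2\,[\,y(\mathcal DX)^2-X\mathcal DX-a^2]}{|d|^3}.$$

Near $k=0$, $|d|$ is bounded below. Elsewhere $|\mathcal DX|\lesssim a^2$, so the bracket is at most $a^2(C|d|-1)$. Hence $\mathcal D^2|d|\le C-2a^4/|d|^3$ everywhere. Concavity of the square root and (S23) now give

$$\chi(O,O)-p/\Delta\le C\Delta^2-c<0\tag{S24}$$

throughout the neighborhood. At the critical point this is $U_c\chi_c<2$.

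*Variation of the density.* On the curve $M=0$, we differentiate $\partial_\mu S=-2\xi_k(1+X/|d|)/S$ to obtain

$$n'=\Delta\int_k\mathcal D\partial_\mu S=4\Delta\int_k\frac{\xi_ka^2X}{S|d|^3}+O\Big(\Delta\int_k\Big[1+\frac{a^2}{|d|}\Big]\Big).$$

On this curve $|X|\gtrsim q^2$ near $\pi$, so the error is $O(\Delta\ln(1/\Delta))$. Near $\pm k_F$, the main integrand is odd in $k\mp k_F$ up to $O(1/|d|)$, and so contributes at the same order. Near $\pi$, the substitution $q=\Delta q'$ and dominated convergence give

$$\lim_{\Delta\to0}n'=-\frac{\alpha}{\pi(h+2\alpha^2)}\ne0 .$$

*Uniqueness.* Write $-Up^2/4=\min_\Delta(\Delta^2/U-\Delta p)$. The ground-state energy at density $n$ is then the minimum over $\Delta\ge0$ of

$$\Delta^2/U+\max_\mu\,[\Omega+\mu(n-1)].$$

The derivative of this function is $\Delta(2/U-p/\Delta)$, evaluated on the curve of constant density. Since $p\le1$, any minimizer has $\Delta\le U/2$.

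The density is continuous in $x$, nondecreasing in $\mu$, and strictly increasing in $\mu$ near $(0,2-h)$. For small $\Delta_c$, the part of the constant-density curve with $\Delta\le U_c/2$ therefore lies in our neighborhood. It meets $M=0$ only once, because $n'<0$. At all its other points,

$$\frac{dp}{d\Delta}=\chi(\tau_x,\tau_x)-\frac{\chi(\tau_x,\tau_z)^2}{\chi(\tau_z,\tau_z)}\le\chi(O,O)<\frac p\Delta .$$

The first inequality holds because the preceding expression is the minimum of the quadratic form $\chi$ over operators $\tau_x+\nu\tau_z$. The second is (S24). Thus $p/\Delta$ decreases strictly from $+\infty$, and $\Delta_c$ is the only minimizer at $U_c$. This proves the Proposition. ∎
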